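\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The $\lambda_g$ formula with target varieties]{The $\lambda_g$ formula with target varieties and symmetries of cohomological field theories}
\author{Claude}
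\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each infinitesimal affine symmetry of a cohomological field theory a recursion operator for its Hodge integrals with a $\lambda_g$ insertion. These operators generate an algebra, in general noncommutative, of constraints valid in all genera. The powers of one of them give X.~Wang's $\lambda_g$ conjecture, for every homogeneous theory and without assuming the Virasoro constraints. Those coming from monodromy and from holomorphic forms give relations between Gromov--Witten classes in the cohomology of the moduli space of curves. We then solve the constraints. The result is a closed formula for all descendant $\lambda_g$ integrals of any smooth projective variety, which for a point is the classical multinomial formula. Finally, the conjecture is shown to fail without the gluing axiom at non-separating nodes.
\end{abstract}

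\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

\subsection{The $\lambda_g$ theorem and the $\lambda_g$ conjecture}
On the moduli space $\Mb_{g,n}$ of stable curves, write $\psi_i$ for the cotangent classes and $\lambda_g$ for the top Chern class of the Hodge bundle. Getzler and Pandharipande \cite{GP} extracted from the Virasoro conjecture for $\mathbb P^1$ a sequence of constraints on the integrals of $\lambda_g$ against $\psi$ classes. They also solved these constraints: with $k=k_1+\dots+k_n$,
\begin{equation}\label{eq:point}
\int_{\Mb_{g,n+1}}\lambda_g\,\psi_1^{k_1}\cdots\psi_n^{k_n}\psi_{n+1}^m
=\frac{(m+k)!}{m!\,k_1!\cdots k_n!}\int_{\Mb_{g,n+1}}\lambda_g\,\psi_{n+1}^{m+k}.
\end{equation}
This formula was proved by Faber and Pandharipande \cite{FP}.

X.~Wang \cite{Wang} formulated the corresponding constraints $\Theta_{g,n,m,\beta}=0$ for a smooth projective variety $X$, under the name of the $\lambda_g$ conjecture with target varieties. The main theorem of \cite{Wang} derives them from the Virasoro conjecture for $X$. This covered semisimple quantum cohomology \cite{Te} and curves \cite{OP}, and the constraints were proved there for all $X$ in genus at most one. Proofs of the Virasoro conjecture have since been announced by OpenAI for complete intersections \cite{OAI}, and by X.~Liu and C.~Wang for all smooth projective varieties \cite{LW}. (The authors of \cite{LW} state that they have not yet verified its machine-generated argument.) In view of \cite{LW}, we do not count the equations $\Theta_{g,n,m,\beta}=0$ for projective $X$ among our new results, although we prove them independently.

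We strengthen Wang's theorem in three ways. The constraints hold for every homogeneous cohomological field theory (CohFT), and they belong to a larger algebra of constraints. Some of the additional constraints hold for cohomology classes, and not only for their integrals. Lastly, the constraints can be solved, which extends formula \eqref{eq:point} itself to all targets.

\subsection{Constraints from symmetries}
Let $\Omega$ be a CohFT with finite-dimensional state space $V$, pairing $\eta$, unit $\one$ and quantum product $*$. Odd vectors are allowed. Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases; repeated indices $\alpha$ are summed. Let $\pi$ forget the last marking, and let $\Deg$ act on $H^k(\Mb_{g,n})$ by $k/2$.

A \emph{symmetry} $\sigma=(c,\kappa,Q,e)$ of $\Omega$ consists of scalars $c,\kappa$, an $\eta$-skew operator $Q\in\End(V)$ and a vector $e\in V$, such that the equations
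\begin{multline}\label{eq:sym}
c\Deg\Omega_{g,n}(v_1,\dots,v_n)+\pi_*\Omega_{g,n+1}(v_1,\dots,v_n,e)\\
=\sum_{i=1}^n\Omega_{g,n}(v_1,\dots,Qv_i,\dots,v_n)+\kappa(2g-2+n)\,\Omega_{g,n}(v_1,\dots,v_n)
\end{multline}
hold after integration against every tautological class. We call $\sigma$ \emph{exact} if $c=0$ and \eqref{eq:sym} holds in cohomology. We call $\Omega$ \emph{homogeneous} if it has a symmetry with $c=1$, the \emph{Euler symmetry}; its operator $Q$ is denoted by $\mu$.

The space $\cH=V((z^{-1}))$ carries Givental's symplectic form $\omega(f,h)=[z^{-1}]\,\eta(f(-z),h(z))$. To a symmetry we attach the operator
\[
\Lambda_\sigma=c\,z(z\partial_z+1)+zQ+e*
\]
on $\cH$. For $f_i\in V[z]$, the class $\Omega_{g,n}(f_1,\dots,f_n)$ is defined by replacing $z$ with $\psi_i$ in $f_i$. With $\bt=\sum t_m^\alpha z^m\phi_\alpha$, put
\begin{align}
\dd{f_1,\dots,f_k}&=\sum_{2g-2+k+n>0}\frac{\varepsilon^g}{n!}\int_{\Mb_{g,k+n}}\lambda_g\,\Omega_{g,k+n}(f_1,\dots,f_k,\bt,\dots,\bt),\label{eq:bracket}\\
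\bx(\bt)&=-z\one+\bt+\sum_{m\geq0}\dd{z^m\phi_\alpha}\,\phi^\alpha(-z)^{-m-1}.\label{eq:x}
\end{align}
Thus our double brackets always contain $\lambda_g$ and are summed over the genus. Let $T_\bt\subset\cH$ be the span of the derivatives $\partial\bx/\partial t_m^\beta$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be any CohFT, and let $\mathcal A$ be the unital algebra generated by the operators $\Lambda_\sigma$ of all its symmetries. Then $T_\bt$ is an $\mathcal A$-module, and
\begin{equation}\label{eq:constraints}
\omega\Big(\frac{\partial\bx}{\partial t_m^\beta},\,a\,z^{-1}\bx\Big)=0\qquad\text{for all $a\in\mathcal A$ and all $m,\beta$.}
\end{equation}
\end{theorem}

Wang's constraints are the cases $a=\Lambda^{n+1}$, where $\Lambda$ is the operator of the Euler symmetry (Section~\ref{sec:wang}). So the $\lambda_g$ conjecture holds for every homogeneous CohFT. This includes any construction of Gromov--Witten classes of a closed symplectic manifold that satisfies the Kontsevich--Manin axioms, with the topological grading. For that grading the hypothesis of Wang's theorem is false already for an elliptic curve: the relation $[L_1,L_{-1}]=2L_0$ forces the constant $\frac14\operatorname{str}(\frac14-\mu^2)=-\frac18$ in $L_0$, while the dimension axiom requires $0$.

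Now let $X$ be a smooth projective variety of dimension $d$, and $V=H^*(X;\C)$. Let $\mu$ act on $H^{p,q}(X)$ by $p-d/2$, and let $\rho=c_1(X)\cup$. Let $\mathfrak h$ be the complexified Lie algebra of the Hodge group of $H^*(X;\mathbb Q)$. Let $\mathfrak g$ be the Lie algebra of the Zariski closure of the group of monodromy transformations of $V$, in smooth projective families, that act trivially on $H_2(X;\mathbb Z)$. Let $V_{\rm tr}$ be the smallest subspace of $V$ that is defined over $\mathbb Q$ and contains $H^{q,0}(X)$ for all $q\geq1$.

\begin{theorem}\label{thm:X}
Define $\bx$ by \eqref{eq:x} using the descendant $\lambda_g$ integrals of $X$. Then the conclusions of Theorem~\ref{thm:main} hold for the algebra generated by
\[
\Lambda=z(z\partial_z+\mu+1)+\rho,\qquad zQ\quad(Q\in\mathfrak g+\mathfrak h),\qquad e\,\cup\quad(e\in V_{\rm tr}).
\]
\end{theorem}

At $\varepsilon=0$ these statements are contained in Givental's proof of the genus zero Virasoro constraints \cite{Gi1}. That proof uses $zT_\bt\subset T_\bt$, which is false for $\varepsilon\neq0$ even when $X$ is a point. For target curves, Okounkov and Pandharipande \cite{OP} found operators attached to $H^1(X)$ that extend the Virasoro constraints.

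\subsection{Relations between Gromov--Witten classes}
Both theorems come from one identity on $\Mb_{g,n}$.

\begin{theorem}\label{thm:cycle}
Let $\sigma=(c,\kappa,Q,e)$ be a symmetry of a CohFT $\Omega$. Let $n\geq2$, $2g-2+n>0$ and $f_1,\dots,f_n\in V[z]$. Then the two sides of
\begin{multline}\label{eq:cycle}
\lambda_g\,\Omega_{g,n}(f_1,\Lambda_\sigma f_2,f_3,\dots,f_n)-\lambda_g\,\Omega_{g,n}(\Lambda_\sigma f_1,f_2,f_3,\dots,f_n)\\
=\sum\xi_*\big(\lambda_{g_1}\Omega_{g_1,|I|+1}(f_I,Q\phi_\alpha)\boxtimes\lambda_{g_2}\Omega_{g_2,|J|+1}(\phi^\alpha,f_J)\big)
\end{multline}
have the same integral. If $\sigma$ is exact, they are equal in $H^*(\Mb_{g,n})$. The sum is over all stable decompositions $g_1+g_2=g$, $I\sqcup J=\{1,\dots,n\}$ with $1\in I$ and $2\in J$, and $\xi$ is the gluing map.
\end{theorem}

\begin{corollary}\label{cor:cycle}
Let $\Omega$ be the Gromov--Witten CohFT of $X$. The following hold in $H^*(\Mb_{g,n})$ in every genus.
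\begin{enumerate}
\item[(i)] The map $\lambda_g\Omega_{g,n}$ factors through the $n$-fold tensor product of $H^*(X)$ over the subring generated by $V_{\rm tr}$.
\item[(ii)] Let $X$ be a hypersurface in projective space, of degree and dimension at least $3$. If $v_1,v_2$ are primitive classes of middle degree and $v_3,\dots,v_n$ are ambient, $n\geq3$, then
\[
(\psi_1-\delta_{1|23})\,\lambda_g\,\Omega_{g,n}(v_1,\dots,v_n)=0.
\]
Here $\delta_{1|23}$ is the sum of the boundary divisors that separate $1$ from $2$ and $3$.
\end{enumerate}
\end{corollary}

Part (ii) says that the genus zero topological recursion relation persists in all genera for these classes. Monodromy was used in a different way to study primitive insertions in \cite{ABPZ}.

\subsection{The $\lambda_g$ formula with target varieties}
For $\phi\in H^{p,q}(X)$ and $r\in\mathbb Z$, the powers of $\Lambda$ are given by
\begin{equation}\label{eq:powers}
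\Lambda^k(z^r\phi)=z^{r+k}\prod_{j=1}^k\Big(r+p-\frac d2+j+\frac{c_1(X)}z\Big)\cup\phi .
\end{equation}
Choose a homogeneous basis $\{u_i\}$ of the finite-dimensional space
\[
U=V\oplus\bigoplus_{k\geq1}z^k\ker(\mu+k)\subset V[z].
\]
If $d$ is odd, then $U=H^*(X)$. We identify $z^m\phi$ with the insertion $\tau_m(\phi)$, and write $\langle\cdots;\lambda_g\rangle_g$ for descendant $\lambda_g$ integrals, summed over curve classes with Novikov variables.

\begin{theorem}\label{thm:formula}
Let $X$ be any smooth projective variety. For formal variables $y^i_k$, $k\geq0$, put
\begin{multline}\label{eq:I}
\mathbf I(y)=-z\one+\sum_{i,k}y^i_k\,\Lambda^ku_i\\
+\sum_{g,n,m\geq0}\frac{\varepsilon^g}{n!}\sum_{\substack{i_1,\dots,i_n\\k_1,\dots,k_n}}
y^{i_1}_{k_1}\cdots y^{i_n}_{k_n}\,
\langle u_{i_1},\dots,u_{i_n},\tau_m(\phi_\alpha);\lambda_g\rangle_g\;
\Lambda^{k_1+\dots+k_n}\frac{\phi^\alpha}{(-z)^{m+1}} ,
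\end{multline}
and let $\bt(y)$ be the polynomial part in $z$ of $z\one+\mathbf I(y)$.
\begin{enumerate}
\item[(i)] We have $\bx(\bt(y))=\mathbf I(y)$. The formal map $y\mapsto\bt(y)$ is surjective, and it is bijective if $U=V$.
\item[(ii)] The integrals in \eqref{eq:I}, and hence all descendant $\lambda_g$ integrals of $X$ with at least one marking, are determined through the recursion \eqref{eq:recursion} by the genus zero invariants and the numbers
\[
\langle\Lambda^j(z\one),u_{i_1},\dots,u_{i_n};\lambda_g\rangle_g,\qquad j\geq0 .
\]
\end{enumerate}
The same holds for the integrals \eqref{eq:bracket} of every homogeneous CohFT whose operator $\mu$ is diagonalizable over $\C$.
\end{theorem}

In odd dimension, (i) expresses every $\lambda_g$ integral through those with a $\psi$ class at only one marking. For a point it is exactly \eqref{eq:point}. In (ii), the dimension constraint leaves one number for each genus, curve class and list of insertions $u_i$.

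Two limitations remain. For even $d\geq4$, we do not know whether $U$ can be replaced by $H^*(X)$. We also do not know whether the genus zero theory of a projective variety determines the numbers in (ii). For homogeneous CohFTs it does not (Proposition~\ref{prop:genus0}).

Section~\ref{sec:prelim} fixes conventions and rewrites Wang's constraints. Section~\ref{sec:DR} proves Theorems~\ref{thm:cycle} and~\ref{thm:main} by means of double ramification cycles. Section~\ref{sec:GW} treats target varieties, and Section~\ref{sec:formula} proves Theorem~\ref{thm:formula}. Section~\ref{sec:counter} contains two counterexamples.

\section{Cohomological field theories and Hodge integrals}\label{sec:prelim}

\subsection{Conventions}
A CohFT consists of even, $S_n$-equivariant maps $\Omega_{g,n}\colon V^{\otimes n}\to H^*(\Mb_{g,n};R)$, where $R$ is a commutative $\C$-algebra such as a Novikov ring. Pullback under a gluing map, separating or not, is contraction with $\phi_\alpha\otimes\phi^\alpha$. The unit satisfies $\Omega_{g,n+1}(\dots,\one)=\pi^*\Omega_{g,n}(\dots)$ and $\Omega_{0,3}(u,v,\one)=\eta(u,v)$.

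Signs follow the Koszul rule. To suppress them, we adjoin Grassmann variables to $R$ and take all insertions and all symmetries to be even. An odd vector is covered by multiplying it with a Grassmann variable.

The ground ring for generating functions is $R[[\varepsilon]]$. Formal variables such as $t^\alpha_m$ and $y^i_k$ take values, almost all zero, in $R[[\varepsilon]]\otimes\mathfrak m$, where $\mathfrak m$ is the maximal ideal of an arbitrary finite-dimensional local supercommutative $\C$-algebra. Surjectivity in Theorem~\ref{thm:formula} is meant in this sense. Since $\mathfrak m$ is nilpotent, all our series have finitely many positive powers of $z$.

\subsection{Tangent spaces}
Write $f=f_++f_-$ according to $\cH=V[z]\oplus z^{-1}V[[z^{-1}]]$. Both summands are isotropic. For $f\in V[z]$, let $\tilde f\in T_\bt$ be the derivative of $\bx$ in the direction $f$. By \eqref{eq:x},
\begin{equation}\label{eq:pairing}
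\omega(\bx_-,h)=\dd h,\qquad \tilde f_+=f,\qquad\omega(\tilde f_-,h)=\dd{f,h}\qquad(h\in V[z]).
\end{equation}
Thus $T_\bt$ is the graph of a symmetric form, and it equals its own $\omega$-orthogonal.

The string equation says that $\dd{(z^{-1}\bx)_+}+\frac12\eta(\bt(0),\bt(0))$ is independent of $\bt$. Its derivative in the direction $h$ reads $\omega(\tilde h,z^{-1}\bx)=0$. Therefore
\begin{equation}\label{eq:string}
z^{-1}\bx\in T_\bt .
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $\Lambda=c\,z(z\partial_z+1)+zQ+P$, where $Q\in\End(V)$ is skew and $P\in\End(V)$ is self-adjoint. Then $\Lambda$ is self-adjoint for $\omega$, and for $f,h\in V[z]$
\begin{equation}\label{eq:defect}
\omega(\Lambda\tilde f,\tilde h)=\dd{f,\Lambda h}-\dd{\Lambda f,h}-\dd{f,Q\phi_\alpha}\dd{\phi^\alpha,h}.
\end{equation}
In particular, $\Lambda T_\bt\subset T_\bt$ if and only if, for all $f$ and $h$,
\begin{equation}\label{eq:twopoint}
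\dd{f,\Lambda h}-\dd{\Lambda f,h}=\dd{f,Q\phi_\alpha}\dd{\phi^\alpha,h}.
\end{equation}
\end{lemma}

\begin{proof}
The $\omega$-adjoints of $z,\partial_z,Q,P$ are $-z,\partial_z,-Q,P$, and $z(z\partial_z+1)=z\circ\partial_z\circ z$. So $\Lambda$ is self-adjoint. It preserves $V[z]$, hence
\[
\omega(\Lambda\tilde f,\tilde h)=\omega(\tilde f_-,\Lambda h)+\omega(\Lambda f,\tilde h_-)+\omega((\Lambda\tilde f_-)_+,\tilde h_-).
\]
Since $z\partial_z+1$ kills $z^{-1}$, we have
\[
(\Lambda\tilde f_-)_+=-\dd{f,\phi_\alpha}Q\phi^\alpha=\dd{f,Q\phi_\alpha}\phi^\alpha .
\]
Now apply \eqref{eq:pairing}.
\end{proof}

Equations of the form \eqref{eq:twopoint} are known as the hyperk\"ahler hierarchy \cite{Ta,DM}.

\subsection{The $\lambda_g$ conjecture}\label{sec:wang}
Take the descendant integrals of $X$ and the operator $\Lambda$ of Theorem~\ref{thm:X}. Put $A_n=\Lambda^{n+1}z^{-1}$ for $n\geq-1$, and write $\mu\phi_\alpha=\mu_\alpha\phi_\alpha$. Formula \eqref{eq:powers}, which follows from $[\mu,\rho]=\rho$, gives
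\begin{equation}\label{eq:An}
A_n(z^r\phi_\alpha)=\sum_{j=0}^{n+1}e_{n+1-j}(r+\mu_\alpha,\dots,r+n+\mu_\alpha)\,z^{r+n-j}\rho^j\phi_\alpha
\end{equation}
for each $\alpha$, where $e_k$ is the elementary symmetric function. For $h=z^m\phi_\beta$, equation \eqref{eq:pairing} and the adjoint $A_n^*=-z^{-1}\Lambda^{n+1}$ give
\begin{multline*}
\omega(\tilde h,A_n\bx)=\dd{(A_n\bx_+)_+,h}+\dd{(z^{-1}A_n(zh))_+}\\
+\dd{h,(A_n\bx_-)_+}+\delta_m^0\,\eta(\rho^{n+1}\bt(0),\phi_\beta).
\end{multline*}
In the notation of \cite{Wang}, $\mu$ has eigenvalue $b_\alpha-\frac12$ on $\phi_\alpha$ and $b^\alpha-\frac12$ on $\phi^\alpha$. After substituting \eqref{eq:An}, the four terms above are, in order, the four terms that define $\Theta_{g,n,m,\beta}$ in \cite[\S1.2]{Wang}. Hence
\begin{equation}\label{eq:Theta}
\sum_{g\geq0}\varepsilon^g\,\Theta_{g,n,m,\beta}=\omega\Big(\frac{\partial\bx}{\partial t_m^\beta},\Lambda^{n+1}z^{-1}\bx\Big).
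\end{equation}
For a homogeneous CohFT we take \eqref{eq:Theta} as the definition of $\Theta_{g,n,m,\beta}$, with $\Lambda$ the operator of the Euler symmetry. For the CohFT of $X$, the two sets of constraints are equivalent by Section~\ref{sec:GW}.

\section{Double ramification cycles and symmetries}\label{sec:DR}

\subsection{The splitting formulas}
For $A\in\mathbb Z^n$ with sum zero, let $\DR_g(A)\in H^{2g}(\Mb_{g,n})$ be the double ramification cycle. It is tautological, and
\[
\DR_g(A,0)=\pi^*\DR_g(A),\qquad\DR_g(-A)=\DR_g(A),\qquad\DR_g(0,\dots,0)=(-1)^g\lambda_g;
\]
see \cite{JPPZ}. By a theorem of Pixton and Zagier, it is a polynomial function of $A$; see \cite{Sp}.

Fix $n\geq2$ with $\chi=2g-2+n>0$. For $b\geq1$ put $D_b=\DR_g(b,-b,0,\dots,0)$. A \emph{splitting} $\Gamma$ of $D_b$ consists of
\begin{itemize}
\item a partition $I\sqcup J=\{1,\dots,n\}$ with $1\in I$ and $2\in J$,
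\item an ordered list of positive integers $k_1,\dots,k_p$ with sum $b$,
\item genera $g_1,g_2$ with $g_1+g_2+p-1=g$,
\end{itemize}
such that $(g_1,|I|+p)$ and $(g_2,|J|+p)$ are stable. Let $\xi_\Gamma$ glue the two vertices along $p$ edges. Put $\chi_\Gamma=2g_1-2+|I|+p$ and
\[
D_\Gamma=\frac{k_1\cdots k_p}{p!}\,\DR_{g_1}(b,0,\dots,0,-k_1,\dots,-k_p)\boxtimes\DR_{g_2}(-b,0,\dots,0,k_1,\dots,k_p),
\]
and write $[\Gamma]=\xi_{\Gamma*}D_\Gamma$. The following identities are special cases of the formulas of Buryak, Shadrin, Spitz and Zvonkine \cite[Theorems 4 and 5]{BSSZ}:
\begin{align}
\sum_\Gamma\,[\Gamma]&=b(\psi_1+\psi_2)D_b,\label{eq:S1}\\
\sum_\Gamma\chi_\Gamma[\Gamma]&=\chi\,b\psi_2D_b,\label{eq:S2}\\
\sum_{\Gamma:\ l\in I}[\Gamma]&=b\psi_2D_b\qquad\text{for each }l\geq3.\label{eq:S3}
\end{align}

\subsection{Cutting one edge}
Let $g\geq1$, and call the last two markings of $\Mb_{g-1,n+2}$ by the names $\bullet$ and $\circ$. For integers $b>k$, of arbitrary signs, define a class on this space by
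\begin{multline*}
G(b,k)=\sum\frac{l_1\cdots l_p}{p!}\,\xi_*\big(\DR_{g_1}(b,0,\dots,0,-k,-l_1,\dots,-l_p)\\
\boxtimes\DR_{g_2}(-b,0,\dots,0,k,l_1,\dots,l_p)\big).
\end{multline*}
The sum is over partitions $I\sqcup J=\{1,\dots,n\}$ with $1\in I$ and $2\in J$, ordered lists of positive integers $l_1,\dots,l_p$ with sum $b-k$, and genera with $g_1+g_2+p=g$. The first vertex carries $I$ and $\bullet$, and the second carries $J$ and $\circ$. The markings $1,2,\bullet,\circ$ have weights $b,-b,-k,k$. For $b\geq1$ put
\[
K_b=\sum_{k=1}^{b-1}k\,G(b,k).
\]
This is the sum, over all splittings $\Gamma$ of $D_b$ with at least two edges and over all edges of $\Gamma$, of the pushforward of $D_\Gamma$ with that edge left unglued.

\begin{proposition}\label{prop:cut}
The class $K_b$ is a polynomial in $b$. The coefficient of $b^1$ is invariant under the exchange of $\bullet$ and $\circ$.
\end{proposition}

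\begin{proof}
If all $m_i\geq1$, the sum of $l_1^{m_1}\cdots l_p^{m_p}$ over positive integers with $\sum l_i=N$ is a polynomial in $N\geq1$. Indeed, its generating function is rational, has its only pole at $1$, and vanishes at infinity. Since double ramification cycles are polynomial, $G(b,k)$ is given by a single polynomial on the whole region $b>k$.

For $m\geq1$, the sum $\sum_{k=1}^{b-1}k^m$ is a polynomial of the form $\mathsf B_mb+O(b^2)$, where $\mathsf B_m$ is a Bernoulli number. So $K_b$ is a polynomial, and
\[
[b^1]K_b=\sum_{m\geq0}\mathsf B_{m+1}\,[k^m]\,G(0,k).
\]
It is therefore enough to prove that $G(0,-a)$ is invariant for every $a\geq1$.

Consider the cycle $\DR_{g-1}$ with weight $a$ at $\bullet$, weight $-a$ at $\circ$, and weight $0$ at $1,\dots,n$. Let $N(i|j)$ be the sum of $[\Gamma]$ over its splittings that put $i$ on the side of $\bullet$ and $j$ on the side of $\circ$. By definition, $G(0,-a)=N(1|2)$. Since $\DR(-A)=\DR(A)$, the exchange of $\bullet$ and $\circ$ takes $N(1|2)$ to $N(2|1)$.

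Apply \eqref{eq:S3} to this cycle for each of the weight zero markings $1$ and $2$, and subtract. The splittings with both markings on the side of $\bullet$ cancel. What remains is $N(1|2)=N(2|1)$.
\end{proof}

The last identity is the one that Buryak used to prove commutativity of the double ramification hierarchy \cite{Bu}.

\subsection{Proof of Theorem~\ref{thm:cycle}}
We write $\doteq$ for equality of integrals, and for equality of classes when $\sigma$ is exact. Put
\[
\ell=c\,z\partial_z+Q+z^{-1}e*,\qquad\nu=\kappa-c,
\]
so that $\Lambda_\sigma=\ell\circ z=z(\ell+c)$. For a list $f=(f_1,\dots,f_m)$, let $\ell_if$ be the list in which $f_i$ is replaced by $(\ell f_i)_+$.

\begin{lemma}\label{lem:vertex}
For every stable $(g,m)$ and every $A$,
\[
\DR_g(A)\,\pi_*\Omega_{g,m+1}(f,e)\doteq\DR_g(A)\Big(\sum_{i=1}^m\Omega_{g,m}(\ell_if)+\big(c+\nu(2g-2+m)\big)\Omega_{g,m}(f)\Big).
\]
\end{lemma}

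\begin{proof}
Take $f_i=z^{k_i}v_i$. Comparing $\psi_i$ with $\pi^*\psi_i$ and using the gluing axiom gives
\[
\pi_*\Omega(f,e)=\prod_i\psi_i^{k_i}\cdot\pi_*\Omega(v,e)+\sum_i\Omega(\dots,(z^{-1}e*f_i)_+,\dots).
\]
Apply \eqref{eq:sym} to the first term. In the integral against $\DR_g(A)\prod\psi_i^{k_i}$, the operator $\Deg$ acts by $(2g-2+m)-1-\sum k_i$. This gives the formula. For an exact symmetry $\Deg$ does not occur, and no integration is needed.
\end{proof}

Take \eqref{eq:S3} on $\Mb_{g,n+1}$ with $l=n+1$. Multiply it by $\Omega_{g,n+1}(f,e)$ and push forward by $\pi$. We compute the two sides separately.

The right side is $bD_b\,\pi_*\Omega(f_1,zf_2,f_3,\dots,f_n,e)$. Lemma~\ref{lem:vertex} turns it into
\begin{equation}\label{eq:right}
bD_b\,\Omega(f_1,\Lambda_\sigma f_2,\dots)+b\psi_2D_b\Big(\sum_{i\neq2}\Omega(\ell_if)+(c+\nu\chi)\,\Omega(f)\Big).
\end{equation}

On the left side, exactly one splitting becomes unstable when $n+1$ is forgotten. It has $g_1=0$, $p=1$ and $I=\{1,n+1\}$, and it contributes $bD_b\,\Omega(e*f_1(0),f_2,\dots)$. All other terms correspond to splittings $\Gamma$ on $\Mb_{g,n}$. For these we expand $\Omega$ by the gluing axioms and apply Lemma~\ref{lem:vertex} at the first vertex. On an edge insertion we have $(\ell\phi_\alpha)_+=Q\phi_\alpha$. The left side thus becomes
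\begin{equation}\label{eq:left}
bD_b\,\Omega(e*f_1(0),f_2,\dots)+\sum_\Gamma[\Gamma]\Big(\sum_{i\in I}\Omega(\ell_if)+(c+\nu\chi_\Gamma)\,\Omega(f)\Big)+E_b,
\end{equation}
where
\[
E_b=\sum_\Gamma\sum_{j=1}^p\xi_{\Gamma*}\Big(D_\Gamma\cdot\Omega(f_I,\phi_{\alpha_1},\dots,Q\phi_{\alpha_j},\dots,\phi_{\alpha_p})\boxtimes\Omega(\phi^{\alpha_p},\dots,\phi^{\alpha_1},f_J)\Big).
\]
By \eqref{eq:S1}--\eqref{eq:S3}, the sum over $\Gamma$ in \eqref{eq:left} equals
\[
b(\psi_1+\psi_2)D_b\big(\Omega(\ell_1f)+c\,\Omega(f)\big)+b\psi_2D_b\Big(\sum_{i\geq3}\Omega(\ell_if)+\nu\chi\,\Omega(f)\Big).
\]
The terms with a factor $\psi_2$ cancel against those in \eqref{eq:right}. Since $z(\ell f_1)_++czf_1+e*f_1(0)=\Lambda_\sigma f_1$, we are left with
\begin{equation}\label{eq:allb}
bD_b\big(\Omega(f_1,\Lambda_\sigma f_2,\dots)-\Omega(\Lambda_\sigma f_1,f_2,\dots)\big)\doteq E_b\qquad(b\geq1).
\end{equation}

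The splittings with $p=1$ contribute to $E_b$ a polynomial in $b$. Its linear coefficient is $(-1)^g$ times the right side of \eqref{eq:cycle}. The splittings with $p\geq2$ contribute
\begin{equation}\label{eq:loops}
\iota_*\big(K_b\cdot\Omega_{g-1,n+2}(f,Q\phi_\alpha,\phi^\alpha)\big),
\end{equation}
where $\iota$ glues $\bullet$ to $\circ$.

The exchange of $\bullet$ and $\circ$ leaves $\iota$ unchanged. It changes the sign of $\Omega(f,Q\phi_\alpha,\phi^\alpha)$, because $Q$ is skew. By Proposition~\ref{prop:cut}, it fixes the linear coefficient of $K_b$. Hence the linear coefficient of \eqref{eq:loops} equals its own negative, and vanishes.

Both sides of \eqref{eq:allb} are polynomials in $b$, and the constant term of $D_b$ is $(-1)^g\lambda_g$. Comparing linear coefficients proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Put $f_3=\dots=f_n=\bt$ in \eqref{eq:cycle}, integrate, multiply by $\varepsilon^g/(n-2)!$, and sum over $g$ and $n$. The result is \eqref{eq:twopoint} for $\Lambda_\sigma$. By Lemma~\ref{lem:tangent}, every $\Lambda_\sigma$ preserves $T_\bt$, and so does every $a\in\mathcal A$. By \eqref{eq:string} we get $az^{-1}\bx\in T_\bt$. Since $T_\bt$ is isotropic, \eqref{eq:constraints} follows. \qed

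\section{Symmetries of Gromov--Witten invariants}\label{sec:GW}

\subsection{Descendants and ancestors}
Let $\Omega$ be the Gromov--Witten CohFT of $X$ over the Novikov ring. Its integrals \eqref{eq:bracket} are the ancestor integrals. Define $S(z)\in\End(V)[[z^{-1}]]$ by
\[
\eta(Su,v)=\eta(u,v)+\sum_{j\geq0}\langle\tau_j(u),v\rangle_0\,z^{-j-1}.
\]
This operator is symplectic. For stable $(g,n)$, the comparison of $\psi$ classes in \cite{KM} and \cite[Appendix 2]{CG} gives
\[
\langle f_1,\dots,f_n;\lambda_g\rangle_g=\int_{\Mb_{g,n}}\lambda_g\,\Omega_{g,n}\big((Sf_1)_+,\dots,(Sf_n)_+\big).
\]
The factor $\lambda_g$ does not affect that comparison, since it is pulled back from $\Mb_{g,n}$. It follows that
\begin{equation}\label{eq:S}
\bx^{\rm anc}\big((S\bt)_+\big)=S\,\bx^{\rm desc}(\bt).
\end{equation}
Indeed, the genus zero part is the relation between the two cones in \cite[Appendix 2]{CG}. The positive genus part follows from \eqref{eq:pairing}, because $S$ is symplectic and preserves $z^{-1}V[[z^{-1}]]$.

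As $S$ commutes with $z$, Theorem~\ref{thm:main} holds for descendants with the operators $S^{-1}\Lambda_\sigma S$.

\subsection{Proof of Theorem~\ref{thm:X}}
We show that each of the listed operators has the form $S^{-1}\Lambda_\sigma S$.

Suppose that a class $e\in V$ satisfies
\begin{equation}\label{eq:divisor}
\pi_*\big(\ev_{n+1}^*e\cap[\Mb_{g,n+1}(X,B)]^\vir\big)=n_e(B)\,[\Mb_{g,n}(X,B)]^\vir
\end{equation}
for some scalars $n_e(B)$, whenever the forgetful map exists. Let $\partial_e$ multiply terms of degree $B$ by $n_e(B)$. Computing $\langle\tau_j(u),v,e\rangle_0$ by \eqref{eq:divisor}, and also by the topological recursion relation, gives
\begin{equation}\label{eq:QDE}
(e*)\,S=S\,(e\cup)+z\,\partial_eS .
\end{equation}

\emph{The Euler symmetry.} Equation \eqref{eq:divisor} holds for $e=c_1(X)$ with $n_e(B)=\int_Bc_1(X)$. Let $v_i\in H^{p_i,q_i}(X)$. The virtual class is algebraic. So the degree $B$ part of $\Omega_{g,n}(v)$ pairs to zero with a tautological class of codimension $k$ unless
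\[
k+\sum p_i=(1-g)(d-3)+n+\int_Bc_1(X).
\]
This says that $(1,d/2,\mu,c_1(X))$ is a symmetry. The same count for two-point descendants gives $[z\partial_z+\mu,S]=-\partial_{c_1(X)}S$. Together with \eqref{eq:QDE}, this yields
\[
(z\partial_z+\mu+z^{-1}c_1(X)*)\,S=S\,(z\partial_z+\mu+z^{-1}\rho).
\]
Composing with $z$ on the right, we get $S^{-1}\Lambda_\sigma S=\Lambda$.

\emph{Monodromy and the Hodge group.} By deformation invariance, the monodromy transformations that define $\mathfrak g$ preserve $\eta$, $S$ and all $\Omega_{g,n}$. So does the Zariski closure of the group they generate. Hence each $Q\in\mathfrak g$ gives an exact symmetry $(0,0,Q,0)$ and commutes with $S$.

In each degree $B$, the coefficients of $S$ and the integrals of $\Omega_{g,n}$ against homogeneous rational tautological classes are Hodge tensors. So is $\eta$. Hence each $Q\in\mathfrak h$ also gives a symmetry $(0,0,Q,0)$ and commutes with $S$. In both cases $S^{-1}\Lambda_\sigma S=zQ$.

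\emph{Transcendental classes.} Let $e\in H^{q,0}(X)$. Write $[\Mb_{g,n}(X,B)]^\vir$ as a rational combination of images of smooth projective varieties $Z$. Its flat pullback $[\Mb_{g,n+1}(X,B)]^\vir$ is the same combination of images of $\widetilde C_Z$, where $\widetilde C_Z$ resolves the total space of the family of curves over $Z$. The Gysin map of $\widetilde C_Z\to Z$ has Hodge type $(-1,-1)$, so it kills the pullback of $e$.

Thus \eqref{eq:divisor} holds for $e$ with $n_e=0$. The classes with this property form a subspace defined over $\mathbb Q$, which therefore contains $V_{\rm tr}$. For $e\in V_{\rm tr}$ we conclude that $(0,0,0,e)$ is an exact symmetry and that $e*=e\cup$. By \eqref{eq:QDE}, $S^{-1}\Lambda_\sigma S=e\cup$. \qed

\subsection{Proof of Corollary~\ref{cor:cycle}}
For the exact symmetry $(0,0,0,e)$ with $e\in V_{\rm tr}$, the right side of \eqref{eq:cycle} is zero. So cup product with $e$ may be moved from any insertion of $\lambda_g\Omega_{g,n}$ to any other. This proves (i).

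In (ii), $\mathfrak g$ contains the orthogonal or symplectic Lie algebra of the primitive cohomology \cite{Be}. Let $Q$ belong to this Lie algebra. It kills the ambient classes. Apply \eqref{eq:cycle} to the markings $1$ and $3$:
\[
-\psi_1\lambda_g\,\Omega(Qv_1,v_2,\dots,v_n)=\sum_{1\in I,\ 3\in J}\xi_*\big(\lambda_{g_1}\Omega(v_I,Q\phi_\alpha)\boxtimes\lambda_{g_2}\Omega(\phi^\alpha,v_J)\big).
\]
If $2\in I$, move $Q$ across the edge. The second factor then vanishes by $Q$-invariance, since all of $v_J$ is ambient. If $2\in J$, the $Q$-invariance of the first factor moves $Q$ to $v_1$ with a minus sign. The sum is therefore $-\delta_{1|23}\,\lambda_g\,\Omega(Qv_1,v_2,\dots,v_n)$. The vectors $Qv_1$ span the primitive cohomology, and (ii) follows. \qed

\section{The $\lambda_g$ formula}\label{sec:formula}

In this section $\Lambda=z(z\partial_z+\mu+1)+P$. Here $P=\rho$ for the descendants of $X$, and $P=e*$ for a homogeneous CohFT. In both cases $\Lambda$ preserves every $T_\bt$, and \eqref{eq:twopoint} holds with $Q=\mu$.

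\subsection{Substituting operators for variables}
In genus zero, the idea of substituting operators for the variables of a family of points on the cone is due to Ciocan-Fontanine and Kim \cite{CK} and to Givental \cite{Gi2}. The following version needs only the invariance of the tangent spaces. Using multi-indices $M$, expand
\[
\bx\Big(\sum_is^iu_i\Big)=\sum_Ms^MJ_M,\qquad J_M\in\cH .
\]

\begin{lemma}\label{lem:subst}
Let $y^i=\sum_ky^i_k\Lambda^k$ and $Y=\sum_My^MJ_M$. Then $Y=\bx(z\one+Y_+)$.
\end{lemma}

\begin{proof}
Introduce another formal variable $\tau$, and put
\[
Y(\tau,s)=\sum_M(s+\tau y)^MJ_M,\qquad\bt=z\one+Y(\tau,s)_+,\qquad D=Y(\tau,s)-\bx(\bt).
\]
Then $D_+=0$, and $D=0$ at $\tau=0$. The operators $y^i$ commute in the graded sense, so
\[
\partial_\tau Y=\sum_iy^i\,\partial_{s^i}Y .
\]
Let $\pr$ be the projection of $\cH$ onto $z^{-1}V[[z^{-1}]]$ along $T_\bt$. Every first derivative of $\bx(\bt)$ lies in $T_\bt$, and each $y^i$ preserves $T_\bt$. Applying $\pr$ to the last equation therefore gives
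\[
\partial_\tau D=\sum_i\pr\big(y^i\,\partial_{s^i}D\big).
\]
If $D$ is divisible by $\tau^j$ with $j\geq1$, this shows that it is divisible by $\tau^{j+1}$. Hence $D=0$. Since the $y^i_k$ are nilpotent, $D|_{s=0}$ is a polynomial in $\tau$, and we may set $\tau=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
The series \eqref{eq:I} is the series $Y$ of Lemma~\ref{lem:subst}. Thus $\mathbf I(y)=\bx(\bt(y))$.

The linear part of $y\mapsto\bt(y)$ is
\[
L(y)=\sum_{i,k}y^i_k\,(\Lambda^k\tilde u_i)_+,
\]
where the lifts $\tilde u_i$ are taken at $\bt=0$. Let $N\subset T_0$ be the span of all $\Lambda^k\tilde u_i$. We show by induction on the degree of $f\in V[z]$ that $\tilde f\in N$. This is clear in degree zero.

Let $k\geq1$, and let $v$ be an eigenvector of $\mu$ with eigenvalue $\mu_v$. If $\mu_v+k=0$, then $z^kv\in U$. Otherwise, apply $\Lambda$ to the lift of $z^{k-1}v$. The result lies in $N$, and its polynomial part is $(\mu_v+k)z^kv$ plus terms of lower degree. In both cases the lift of $z^kv$ lies in $N$.

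So $L$ is surjective, and it has a linear section because its target is free. If $U=V$, then $L$ is triangular with invertible diagonal blocks $(\mu+1)\cdots(\mu+k)$, so it is bijective. If $y\equiv y'$ modulo $\mathfrak m^j$, then $\bt(y)-\bt(y')\equiv L(y-y')$ modulo $\mathfrak m^{j+1}$. Successive approximation now completes the proof of (i).

For (ii), restrict $\bt$ to $U$, with coordinates $s^i$. For $u\in U$ put
\[
C_j(u)=\dd{\Lambda^ju},\qquad Z_j=\dd{\Lambda^j(z\one)}.
\]
Applying \eqref{eq:twopoint} $j$ times gives
\[
\dd{\Lambda^ju,z\one}=\dd{u,\Lambda^j(z\one)}-\sum_{a+b=j-1}\dd{\Lambda^au,\mu\phi_\alpha}\dd{\phi^\alpha,\Lambda^b(z\one)}.
\]
By the dilaton equation, this reads
\begin{equation}\label{eq:recursion}
\Big(2\varepsilon\partial_\varepsilon+\sum_is^i\partial_{s^i}-1\Big)C_j(u)=\partial_uZ_j-\sum_{a+b=j-1}\partial_{\mu\phi_\alpha}C_a(u)\;\partial_{\phi^\alpha}Z_b .
\end{equation}
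All derivatives on the right are along $U$. The operator on the left multiplies a term of genus $g$ and degree $n$ in $s$ by $2g+n-1$, which is positive for $g\geq1$. By induction on $j$, the series $Z_j$ and the genus zero invariants determine all $C_j(u)$. The vectors $\Lambda^ju$ span $V[z]$, by the same induction on degree as above. Hence the $C_j(u)$ determine all the integrals in \eqref{eq:I}. \qed

\subsection{Examples}
For a point, $\Lambda^k1=k!\,z^k$, and $\Lambda$ preserves the space of negative powers of $z$. Thus $t_k=k!\,y_k$. Moreover,
\[
\Lambda^k(-z)^{-m-k-1}=\frac{(m+k)!}{m!}\,(-z)^{-m-1}.
\]
Comparing coefficients in $\bx(\bt(y))=\mathbf I(y)$ gives \eqref{eq:point}.

In even dimension, the space $U$ can be made smaller. The operator acting on $H^{p,q}(X)$ by $p-q$ lies in $\mathfrak h$. We may therefore run the proof with $\mu+\theta(p-q)$ in place of $\mu$, for an irrational $\theta$. Then
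\[
U=H^*(X)\oplus\bigoplus_{p<d/2}z^{d/2-p}H^{p,p}(X).
\]
For a surface the only additional insertion is $\tau_1(\one)$, which the dilaton equation removes. So for surfaces too, the integrals with a $\psi$ class at one marking determine all descendant $\lambda_g$ integrals.

\section{Two counterexamples}\label{sec:counter}

\subsection{Non-separating nodes}
The class $\lambda_g$ vanishes on the locus of curves with a non-separating node, and the constraints involve only separating degenerations. The gluing axiom at non-separating nodes, which we used in \eqref{eq:left}, is nevertheless necessary.

\begin{proposition}
There is a homogeneous theory that satisfies all CohFT axioms except gluing at non-separating nodes, and for which the $\lambda_g$ conjecture fails in genus one.
\end{proposition}

\begin{proof}
Let $V=\C[u,v]/(u^2,v^2)$, and let $\eta(a,b)$ be the coefficient of $uv$ in $ab$. Put
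\[
\Omega_{g,n}(a_1,\dots,a_n)=\eta(1,a_1\cdots a_n)\in H^0(\Mb_{g,n}).
\]
These classes satisfy the unit axiom and the separating gluing axiom. The derivation $\mu=u\partial_u-v\partial_v$ is skew, and $(1,0,\mu,0)$ is a symmetry. We have $\Lambda u=2zu$ and $\Lambda v=0$. At $\bt=0$, equation \eqref{eq:defect} gives
\[
[\varepsilon^1]\,\omega(\Lambda\tilde u,\tilde v)=-2\int_{\Mb_{1,2}}\lambda_1\psi_1=-\frac1{12}.
\]
On the other hand, $[\Lambda,z^{-1}]=-1$, so $A_1=\Lambda^2z^{-1}$ satisfies $A_1+A_1^*=-2\Lambda$. Therefore, differentiating in $\bt$ along the directions $u$ and $v$,
\[
\nabla_u\,\omega(\tilde v,A_1\bx)-\nabla_v\,\omega(\tilde u,A_1\bx)=\omega(\tilde v,(A_1+A_1^*)\tilde u)=2\,\omega(\Lambda\tilde u,\tilde v).
\]
By \eqref{eq:Theta}, some $\Theta_{1,1,0,\beta}$ is nonzero.
\end{proof}

\subsection{The initial values}

\begin{proposition}\label{prop:genus0}
The genus zero part and the Euler symmetry of a homogeneous CohFT do not determine its $\lambda_g$ integrals.
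\end{proposition}

\begin{proof}
Let $\Omega$ be the degree zero Gromov--Witten CohFT of $\mathbb P^1$. For $w\in\C^*$, the classes $w^{\Deg}\Omega_{g,n}$ form a CohFT. It has the same genus zero part as $\Omega$, since that part lies in $H^0$. It has the same Euler symmetry, since the term $\pi_*\Omega_{g,n+1}(\dots,c_1)$ vanishes in degree zero. For $g\geq1$ we have $\Omega_{g,1}(\one)=2(-1)^{g-1}\lambda_{g-1}$. Hence
\[
\int_{\Mb_{g,1}}\lambda_g\psi_1^{g-1}\,w^{\Deg}\Omega_{g,1}(\one)=2(-w)^{g-1}\int_{\Mb_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}.
\]
The last integral is nonzero \cite{GP}, so the left side depends on $w$ for $g\geq2$.
\end{proof}

\end{document}
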